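\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
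\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Growth bounds for symmetries of distributions]{Sharp growth bounds for symmetries of vector distributions via subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doubrov and Zelenko found graded nilpotent Lie algebras whose Tanaka prolongations have exponentially large dimension and quadratically large positive depth. All their algebras extend a single algebra of finite type. We prove that no family with this property grows faster. For every fundamental algebra $\fb$ of finite type there is a constant $C$ such that, for each $n$-dimensional extension of $\fb$ with the same generators, the prolongation has dimension at most $C^n$ and positive depth at most $C$ times the homogeneous dimension. The symmetries of any distribution with such a symbol are determined by their ordinary jets of order $Cn$. All three orders of growth are optimal. The proof is analytic: a fixed negative power of a jet of a symmetry turns out to be locally integrable on the complexified Carnot group, with an exponent independent of the group.
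\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebraic statement of the problem: how fast can Tanaka prolongations grow?}
Let $\m=\m_{-1}\oplus\dots\oplus\m_{-\mu}$ be a \emph{fundamental} Lie algebra of depth $\mu$, i.e.\ a real or complex finite-dimensional graded Lie algebra generated by $\m_{-1}$. Its \emph{Tanaka prolongation} $\g(\m)=\bigoplus_i\g_i$ is the largest graded Lie algebra with negative part $\m$ in which no nonzero element of non-negative degree commutes with $\m$. If $\dim\g(\m)<\infty$, then $\m$ is said to be \emph{of finite type}, and the largest $i$ with $\g_i\neq0$ is called the \emph{positive depth} $\nu(\m)$. We write
\[
n=\dim\m,\qquad Q(\m)=\sum_{i=1}^{\mu} i\dim\m_{-i}\le\min\Bigl(n\mu,\ \frac{n(n+1)}2\Bigr).
\]
The number $Q(\m)$ is the \emph{homogeneous dimension} of $\m$.

By the criterion of Tanaka \cite{tan} (see also \cite{DR}), $\m$ is of finite type exactly when its complexification has no degree zero derivation of rank one that vanishes on all $\m_{-i}$, $i\ge2$. In \cite{DZ} Doubrov and Zelenko asked for the quantitative side of this criterion:
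\begin{itemize}
\item how large can $\nu(\m)$ be, when it is finite?
\item how large can $\dim\g(\m)$ be, when it is finite?
\end{itemize}

When $\g(\m)$ is semisimple, $\nu=\mu$ and the positive part of $\g(\m)$ has dimension $n$. The general situation is very different. For each $k\ge3$ the paper \cite{DZ} gives an algebra with three generators for which
\begin{equation}\label{DZex}
\begin{gathered}
n=k+4,\qquad Q=\frac{k(k+1)}2+6,\\
\nu=\Bigl\lfloor\frac{(k+1)^2}{4}\Bigr\rfloor-2,\qquad \dim\g=\Fib_{k+3}+k+6,
\end{gathered}
\end{equation}
where $\Fib_j$ are the Fibonacci numbers. CR structures with arbitrarily large positive depth were constructed in \cite{GM}.

Less is known about upper bounds. The proofs of the criterion (see \cite{tan}, and \cite{DZ2026} for a version for modules, following Naruki) are qualitative. For distributions of rank~$2$ with five-dimensional cube a bound linear in $n$ follows from \cite{DZ2009,DayZ}. For rank~$3$ with six-dimensional square, the method of abnormal extremals behind \eqref{DZex} was developed for distributions of so-called maximal class. Day, Doubrov and Zelenko \cite{DDZ} recently showed that this condition can fail everywhere, and that for $n=8$ its failure produces more symmetries than \eqref{DZex}.

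\subsection{The upper bounds}
The algebras in \eqref{DZex} are all of finite type for the same reason: each has the free two-step nilpotent algebra on three generators as a quotient. This suggests the following setting.

\begin{defin}
Let $\m$ and $\fb$ be fundamental algebras. We call $\m$ an \emph{extension} of $\fb$ if there is a homomorphism of graded Lie algebras $\pi\colon\m\to\fb$ which is bijective in degree $-1$.
\end{defin}

For example, $\m$ is an extension of each of its truncations $\m/\bigoplus_{i>j}\m_{-i}$. The dimension, the depth and the structure of $\ker\pi$ are arbitrary.

\begin{thm}\label{main}
For every fundamental algebra $\fb$ of finite type there is a constant $C$ such that every extension $\m$ of $\fb$ satisfies
\begin{equation}\label{mainineq}
\nu(\m)\le C\,Q(\m),\qquad \dim\g(\m)\le C^{\,\dim\m}.
\end{equation}
The constant can be chosen to serve also all algebras whose structure constants are sufficiently close to those of $\fb$.
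\end{thm}

The proof occupies Sections \ref{algsec}--\ref{endsec}.

\medskip
\textbf{Conclusion.} Among the extensions of any given algebra of finite type, the positive depth is $O(n\mu)$, hence at most \emph{quadratic} in $n$, and the dimension of the prolongation is at most \emph{exponential} in $n$. By \eqref{DZex}, where $\nu/Q\to1/2$, both orders of growth are attained.
\medskip

The constant in Theorem \ref{main} depends on $\fb$, and we do not know whether it can be bounded in terms of the number of generators alone. Sharpness refers to the order of growth. In particular, we do not decide the conjecture of \cite{DDZ} on the exact maximum in rank $3$.

\subsection{Geometric consequences: jet determination of linear order}
Let $D$ be a smooth bracket-generating distribution on an $n$-dimensional manifold, and set $D^1=D$, $D^{j+1}=D^j+[D,D^j]$. A point $q$ is \emph{regular} if all $D^j$ have constant rank near $q$. At such a point the bracket of vector fields turns $\bigoplus_j D^j(q)/D^{j-1}(q)$ into a fundamental algebra, the \emph{Tanaka symbol} of $D$ at $q$. The symbol is allowed to vary with the point.

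\begin{thm}\label{geom}
For every fundamental algebra $\fb$ of finite type there is a constant $C$, locally uniform in $\fb$ as above, with the following property. If the symbol of $D$ at a regular point $q$ is an extension of $\fb$, then the germs at $q$ of infinitesimal symmetries of $D$ are determined by their ordinary jets of order $\lfloor Cn\rfloor$, and they form a Lie algebra of dimension at most $C^n$.
\end{thm}

The space of $l$-jets of vector fields has dimension $n\binom{n+l}{n}$, which is subexponential if $l=o(n)$. So \eqref{DZex} shows that the linear order is optimal too.

When finite type is forced by the beginning of the growth vector, the constant depends on nothing else.

\begin{cor}\label{growth}
Let $(n_1,\dots,n_j)$ be such that all real fundamental algebras $\fb$ of depth $j$ with $\dim(\fb_{-1}\oplus\dots\oplus\fb_{-i})=n_i$, $1\le i\le j$, are of finite type. Then the conclusions of Theorem \ref{geom} hold, with $C=C(n_1,\dots,n_j)$, at the regular points of all bracket-generating distributions with $\rank D^i=n_i$, $1\le i\le j$.
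\end{cor}

By \cite[Theorem 2]{krug} this applies to all distributions of rank $r\ge3$ with $\rank D^2>\binom r2+2$. If the truncation of depth two is already of finite type, the constants can also be made explicit.

\begin{thm}\label{explicit}
Fix Hermitian norms on the complexifications of $\m_{-1}$ and $\m_{-2}$. Assume that for some $\kappa>1$ the Hilbert--Schmidt and operator norms of $\ad y\colon\m_{-1}^{\bbC}\to\m_{-2}^{\bbC}$ satisfy
\[
\|\ad y\|_{HS}^2\ge\kappa\,\|\ad y\|_{op}^2>0\qquad\text{for all nonzero }y\in\m_{-1}^{\bbC}.
\]
Then $\nu(\m)\le Q(\m)/(\kappa-1)-2$. The germs of symmetries of a distribution at a regular point with symbol $\m$ are determined by their jets of order $\lfloor n/(\kappa-1)\rfloor$.
\end{thm}

For example, if $D$ has rank $r\ge3$ and $D^2$ has the maximal rank $r(r+1)/2$, one can take $\kappa=r-1$. For $r=3$ the bound $\nu\le Q-2$ is asymptotically within a factor $2$ of \eqref{DZex}.

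Let us describe the method. On the complex Lie group of $\m$, the components of a symmetry satisfy a differential inequality that depends only on $\fb$ (Section \ref{algsec}). This inequality prevents them from resembling a nonconstant exponential along all generators at once. On the other hand, when points are counted with a weight given by a small negative power of its norm, a rapidly varying polynomial of one variable does resemble an exponential at most points (Section \ref{linesec}). Comparing the two facts, we find that this negative power is integrable, which bounds the degree (Section \ref{groupsec}). The exponent comes from an estimate in one complex variable, and this is why it does not depend on the group.

Several ingredients are borrowed from analysis. The comparison with exponentials is in the spirit of the lemmas of Clunie \cite{clunie} and Zalcman \cite{zalc}. We also use a pointwise Hardy inequality as in \cite{haj,KM}. Theorem \ref{explicit} adapts the idea of Stein and Weiss \cite{SW} that an overdetermined elliptic system improves the subharmonicity of powers of its solutions. For the particular system $X_i^df=0$, finite-dimensionality and a degree bound on nilpotent groups were obtained in a different way by Antonelli and Le Donne \cite{ALD}.

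\section{Symmetries as solutions of a differential inequality}\label{algsec}

Prolongation commutes with complexification, so all algebras are complex unless a distribution on a real manifold is mentioned. Fix a basis $X_1,\dots,X_r$ of $\m_{-1}$. Let $\cT$ be the free associative algebra on these elements, and write $X_w=X_{i_1}\cdots X_{i_l}$ for a word $w=(i_1,\dots,i_l)$ of length $|w|=l$. We give each $X_i$ \emph{weight} $1$. The enveloping algebra $U(\m)$ is a graded quotient of $\cT$.

Let $G$ be the simply connected complex Lie group of $\m$, with identity $o$ and dilations $\delta_t$, acting by $t^i$ on $\m_{-i}$. Polynomials on $G$ are holomorphic polynomials in exponential coordinates, and homogeneity refers to $\delta_t$. The algebra $U(\m)$ acts on them by left-invariant differential operators.

\subsection{The module dual to the symmetries}
Let $P(\m)$ be the graded left $\cT$-module generated by the space $\m^*$, with $\m_{-i}^*$ in weight $-i$, subject to the relations
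\begin{equation}\label{rel}
X\alpha=-\alpha\circ\ad X,\qquad X\in\m_{-1},\quad \alpha\in\m_{-i}^*,\quad i\ge2.
\end{equation}
Put $\cS(\m)=U(\m)\otimes_{\cT}P(\m)$.

We write a vector field on $G$ in the left-invariant frame as a map $f\colon G\to\m$. It preserves the left-invariant distribution defined by $\m_{-1}$ if and only if
\begin{equation}\label{symeq}
Xf+[X,f]\in\m_{-1}\qquad\text{for all }X\in\m_{-1}.
\end{equation}
A polynomial solution of \eqref{symeq} will be called a \emph{polynomial symmetry}. By \eqref{rel} it defines a linear functional on $\cS(\m)$:
\begin{equation}\label{theta}
\theta_f(u\alpha)=\bigl(u(\alpha\circ f)\bigr)(o),\qquad u\in U(\m),\quad\alpha\in\m^*.
\end{equation}
This functional records the Taylor series of $f$, so it determines $f$.

For $a\in\g_j$ the negative part $f(x)$ of $\Ad(x^{-1})a$ is a polynomial symmetry, whose component $f_{-i}$ is homogeneous of degree $j+i$. If $a\ne0$, then $f\neq0$, because either $a$ or some iterated bracket of $a$ with elements of $\m_{-1}$ is a nonzero element of $\m$. Thus we have embeddings
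\begin{equation}\label{embed}
\g_j\hookrightarrow\cS(\m)_j^*.
\end{equation}

\subsection{Modules of bounded type}
Consider data $\cD=(r,d,(d_a)_{a\in I},L)$, where $I$ is a finite set, $d$ and $d_a$ are integers with $0\le d_a<d$, and $L\ge1$.

\begin{defin}
A graded $\cT$-module is \emph{of type $\cD$} if it is generated by elements $p_a$ of weights $d_a$, $a\in I$, with the following property. Each element $X_wp_a$ of weight $d$ is a linear combination of the differences
\[
X_vp_b-X_{v'}p_b,\qquad |v|+d_b=d,\quad v'\text{ a rearrangement of }v,
\]
and the moduli of the coefficients add up to at most $L$.
\end{defin}

Graded quotients of a module of type $\cD$ are of type $\cD$.

\begin{lem}\label{type}
Let $\fb$ be of finite type. After its weights are increased by the depth of $\fb$, the module $P(\fb)$ is of some type $\cD$. The data $\cD$ can be chosen to serve all algebras sufficiently close to $\fb$.
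\end{lem}

\begin{proof}
The module $\bar P=\bbC[X_1,\dots,X_r]\otimes_{\cT}P(\fb)$ is finitely generated over the polynomial ring. Suppose that it is infinite-dimensional. Then it has a nonzero fiber at some nonzero $\xi\in\fb_{-1}^*$. A nonzero functional on this fiber is a nonzero element $y=\sum y_{-i}\in\fb$ such that
\[
[X,y_{-i}]=-\xi(X)\,y_{-i-1},\qquad X\in\fb_{-1},\quad i\ge1.
\]
Here $y_{-1}\ne0$, since otherwise all $y_{-i}$ vanish. The span of the $y_{-i}$ is an ideal on which the generators of $\fb$ act by commuting operators. Hence $y_{-1}$ commutes with $[\fb,\fb]$. Moreover,
\[
[\xi(X)y_{-1},X']+[X,\xi(X')y_{-1}]=0,\qquad X,X'\in\fb_{-1}.
\]
So the map $X\mapsto\xi(X)y_{-1}$, extended by zero to $[\fb,\fb]$, is a derivation of rank one. This contradicts the criterion of finite type.

Therefore $\bar P_d=0$ for some $d$ larger than the weights of all generators. In other words, the part of weight $d$ of the free module $\cT\otimes\fb^*$ is spanned by the differences together with the left multiples of the relations \eqref{rel}. This says that a certain matrix, which depends continuously on the structure constants of $\fb$, is surjective. All nearby matrices have right inverses of bounded norm, which gives $L$.
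\end{proof}

Theorems \ref{main} and \ref{geom} will be deduced from the following general statement.

\begin{thm}\label{modules}
For any data $\cD$ there is a constant $C_0$ with the following property. Let $\m$ be any fundamental algebra with $\dim\m_{-1}=r$, and let $P$ be a graded $U(\m)$-module of type $\cD$. Then
\begin{enumerate}
\item $P_k=0$ for $k>C_0\,Q(\m)$;
\item $P$ is spanned by the elements $Y_1\cdots Y_l\,p_a$ with $Y_i\in\m$ and $l\le C_0\dim\m$.
\end{enumerate}
\end{thm}

Its analytic core is the next proposition, proved in Sections \ref{linesec} and \ref{groupsec}.

\begin{prop}\label{analytic}
For any data $\cD$ there is $c>0$ with the following property. Let $\m$ be any fundamental algebra with $\dim\m_{-1}=r$. Let $f_a$, $a\in I$, be polynomials on $G$, not all zero, with $f_a$ homogeneous of degree $k-d_a$. Assume that at every point of $G$
\begin{equation}\label{diffineq}
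\max_{|w|+d_a=d}|X_wf_a|\le L\max_{|v|+d_b=d}\ \max_{v'}|X_vf_b-X_{v'}f_b|,
\end{equation}
where $v'$ runs over the rearrangements of $v$. Then $k\le d+2Q(\m)/c$.
\end{prop}

\section{Polynomials of one variable and exponentials}\label{linesec}

In this section $F_0,\dots,F_d$ are polynomial maps from $\bbC$ to Hermitian spaces of total dimension $N$. We assume that
\begin{equation}\label{chain}
F_0\text{ has no zeros},\qquad |F_j'|\le|F_{j+1}|\quad(0\le j<d).
\end{equation}
For $s>0$ put
\begin{equation}\label{ABH}
A_s=(s^{d-j}F_j)_{0\le j<d},\qquad B=F_d,\qquad H_s=(A_s,B).
\end{equation}
Then $|A_s'|\le s|H_s|$, and for $t\ge1$
\begin{equation}\label{scal}
t|A_s|\le|A_{ts}|\le t^d|A_s|,\qquad |H_s|\le|H_{ts}|\le t^d|H_s|.
\end{equation}
We denote by $\bbD(z,R)$ the closed disc with center $z$ and radius $R$. Integrals are taken with respect to area, and $|E|$ is the measure of a set $E$.

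\subsection{The local frequency}
Define the \emph{frequency} at $z\in\bbC$ by
\begin{equation}\label{freq}
\lambda(z)=\inf\Bigl\{s>0:\ \max_{\bbD(z,1/s)}|B|\le|A_s(z)|\Bigr\}.
\end{equation}
It is finite, and the inequality in \eqref{freq} holds exactly for the positive $s\ge\lambda(z)$. In particular, the sets $\{\lambda\le s\}$ are closed. If $B\equiv0$, then $\lambda\equiv0$. Otherwise $\lambda$ is everywhere positive.

The function $u=\log|H_1|$ is smooth and subharmonic. Its gradient need not be controlled by $\lambda$, so we compare it with a function whose gradient is.

\begin{lem}\label{frequency}
\textup{(1)} If $s>0$ and $s\ge\lambda(z)$, then $|H_s'(z)|\le2s|H_s(z)|$, and $|H_s|\le6|A_s(z)|$ on $\bbD(z,1/s)$.

\textup{(2)} If $B\not\equiv0$, then there are a positive $1$-Lipschitz function $\ell$ and a locally Lipschitz function $v$ such that
\[
\lambda\le\frac1\ell\le5\lambda,\qquad u\le v\le u+2d\,|\log\ell|,\qquad |\nabla v|\le10(d+1)\lambda\ \text{ a.e.}
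\]
\end{lem}

\begin{proof}
Let $s\ge\lambda(z)$ and $m=|A_s(z)|$. On $\bbD(z,1/s)$ we have $|B|\le m$. Hence $|B'(z)|\le sm$ by the Cauchy inequality, which gives the first estimate. On the same disc $|A_s'|\le s(|A_s|+m)$, so by the Gronwall lemma
\begin{equation}\label{gron}
|A_s(\zeta)-A_s(z)|\le2m\bigl(e^{s|\zeta-z|}-1\bigr).
\end{equation}
Thus $|H_s|\le2em\le6m$ there, and (1) is proved.

Take now $s=\lambda(z)>0$ and $|\zeta-z|\le1/(5s)$. By \eqref{gron}, $|A_s(\zeta)|\ge m/2$, so $|A_{2s}(\zeta)|\ge m$. Since $\bbD(\zeta,1/(2s))\subset\bbD(z,1/s)$, we get $\lambda(\zeta)\le2s$. Consequently, for all $z$ and $\zeta$,
\[
\lambda(z)^{-1}\le5\bigl(\lambda(\zeta)^{-1}+|\zeta-z|\bigr).
\]
Therefore $\ell(z)=\inf_\zeta\bigl(\lambda(\zeta)^{-1}+|\zeta-z|\bigr)$ has the stated properties. Put
\[
v(z)=\log|H_{1/\ell(z)}(z)|+d\,|\log\ell(z)|.
\]
The bounds on $v-u$ follow from \eqref{scal}. Part (1) with $s=1/\ell(z)$, together with \eqref{scal} and $|\nabla\log\ell|\le1/\ell$, gives $|\nabla v|\le(2+2d)/\ell$.
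\end{proof}

\subsection{Most points of high frequency are exponential}

\begin{defin}\label{expdef}
A point $z$ is \emph{$(s,\eps)$-exponential} if there is $\xi\in\bbC$ with $|\xi|\le2$ such that
\[
|H_s(z+\zeta/s)-e^{\xi\zeta}H_s(z)|\le\eps|H_s(z)|\qquad\text{for }|\zeta|\le2.
\]
\end{defin}

These points form a closed set. Set
\[
\varphi(t)=\min(t^{5/4},\,t^{7/4}).
\]

\begin{prop}\label{line}
Let $0<\eps,\beta<1$. There are $K\ge2$ and $c_1>0$, depending only on $d,N,\eps,\beta$, with the following property. Let $s\ge K$ and $0<c\le c_1$. Let $\omega>0$ be a function whose logarithm is $1$-Lipschitz, and put $\rho=|H_s|^{-c}\omega$. Let $E$ be the set of points $z$ with $\beta s\le\lambda(z)\le s$ which are not $(s,\eps)$-exponential. Then
\begin{equation}\label{lineineq}
\int_E\rho\le\eps\int_{\bbC}\varphi(\lambda/s)\,\rho.
\end{equation}
\end{prop}

It is essential that $K$ and $c_1$ do not depend on the degrees of the $F_j$.

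\begin{proof}
Replacing $F_j(\zeta)$ by $s^{d-j}F_j(\zeta/s)$ preserves \eqref{chain} and divides the frequency by $s$. So we may assume that $s=1$ and that $\log\omega$ is $(1/K)$-Lipschitz. Then $\rho=e^{-cu}\omega$. We may also assume that $E\neq\emptyset$ and that the right-hand side of \eqref{lineineq} is finite. Take $\ell$ and $v$ from Lemma \ref{frequency}. On $E$ we have
\begin{equation}\label{onE}
1/5\le\ell\le1/\beta,\qquad v\le u+2d\log(5/\beta).
\end{equation}
Below, $\lesssim$ denotes an inequality up to a factor depending only on $d$ and $\beta$. We shall choose constants $T$, $C_1$, $K_1$, $\eta$, $K$ in this order, and finally put $c_1=1/(C_1K)$.

\smallskip
\textbf{1.} \emph{Linear growth of $u$ outside a small set.}
Let $h=\lambda\rho^{4/5}$ where $\lambda>1$, and $h=0$ elsewhere. Let $h^*$ be the centered Hardy--Littlewood maximal function of $h$, and put
\[
E'=\{z\in E:\ h^*(z)\le T\rho(z)^{4/5}\}.
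\]
By the maximal inequality in $L^{5/4}$, we can fix $T=T(\eps)$ so that
\begin{equation}\label{small}
\int_{E\setminus E'}\rho\le T^{-5/4}\int(h^*)^{5/4}\le\frac\eps2\int h^{5/4}\le\frac\eps2\int\varphi(\lambda)\rho.
\end{equation}
We claim that for a suitable $C_1=C_1(d,\beta,T)$,
\begin{equation}\label{lingrowth}
\max_{\bbD(z,R)}u\le u(z)+C_1R\qquad\text{for }z\in E',\quad1\le R\le K.
\end{equation}

Suppose that this fails for some $z$ and $R$. Put $t=u(z)+C_1R$ and $\psi=\max(t-v,0)$. By the maximum principle, each circle with center $z$ and radius $\sigma\in[R,2R]$ contains a point where $v\ge u>t$, and so $\psi=0$. On almost every such circle $\psi$ is therefore bounded by the integral of $|\nabla\psi|$ along the circle. Integrating along the radii, and then averaging over the angle and over $\sigma$, we obtain
\begin{equation}\label{hardy}
\begin{aligned}
\psi(z)&\le\frac1{2\pi}\int_{\bbD(z,2R)}\frac{|\nabla\psi(\zeta)|}{|\zeta-z|}+\frac1R\int_{\bbD(z,2R)}|\nabla\psi|\\
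&\lesssim R\sup_{0<\sigma\le2R}\frac1{\pi\sigma^2}\int_{\bbD(z,\sigma)}|\nabla\psi|.
\end{aligned}
\end{equation}
The last step is a decomposition into dyadic annuli.

At the points of $\bbD(z,2R)$ where $\psi>0$ we have $u<t$. Since $cC_1R\le1$, this gives $\rho\ge e^{-3}\rho(z)$, and hence $\lambda\le1+e^3\rho(z)^{-4/5}h$ at these points. Elsewhere $\nabla\psi=0$ a.e. Thus \eqref{onE}, \eqref{hardy}, the bound $|\nabla v|\lesssim\lambda$ and the definition of $E'$ yield
\[
C_1R-2d\log(5/\beta)\le\psi(z)\lesssim(1+T)R.
\]
This is impossible for large $C_1$, and \eqref{lingrowth} follows. As a consequence,
\begin{equation}\label{weight}
\rho\ge e^{-2}\rho(z)\quad\text{on }\bbD(z,K),\qquad\text{for every }z\in E'.
\end{equation}

\smallskip
\textbf{2.} \emph{The Laplacian of $u$ has definite mass near each point of $E'$.}
There are $K_1\ge1$ and $\eta>0$, depending only on $C_1,N,\eps$, such that if $K\ge K_1$, then
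\begin{equation}\label{mass}
\int_{\bbD(z,K_1)}\Delta u\ge\eta\qquad\text{for every }z\in E'.
\end{equation}
Suppose not. Translating $z$ to the origin and normalizing $H_1$, we get from \eqref{lingrowth} and Lemma \ref{frequency}(1) a sequence of nowhere vanishing holomorphic maps $H^{(j)}\colon\bbD(0,j)\to\bbC^N$ with
\[
|H^{(j)}(0)|=1,\qquad|(H^{(j)})'(0)|\le2,\qquad|H^{(j)}(\zeta)|\le e^{C_1(1+|\zeta|)}.
\]
They satisfy $\int_{\bbD(0,j)}\Delta\log|H^{(j)}|\le1/j$, and for none of them is the origin $(1,\eps)$-exponential.

By the Montel theorem a subsequence converges locally uniformly to an entire map $H$ with $|H(0)|=1$. Away from the zeros of $H$ we have
\[
2\,|H\wedge H'|^2/|H|^4=\Delta\log|H|=0.
\]
So $H=gH(0)$ for an entire function $g$ with $g(0)=1$. The flux of $\nabla\log|H|$ through any circle avoiding the zeros of $g$ is the limit of the fluxes for $H^{(j)}$, which is zero. Hence $g$ has no zeros. Being of exponential type, $g(\zeta)=e^{\xi\zeta}$, and $|\xi|\le2$. Then the origin is $(1,\eps)$-exponential for the late terms of the subsequence, a contradiction.

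\smallskip
\textbf{3.} \emph{The set $E'$ is sparse.}
Let $K\ge\max(4K_1,1/\beta)$, $z\in E'$ and $\bbD=\bbD(z,K)$. On $\bbD$ we have $\ell\le2K$ by \eqref{onE}, so $\lambda\ge1/(10K)$. It follows that on $\bbD$
\begin{equation}\label{onD}
|\log\ell|\le\log(2K)+5\lambda\lesssim\lambda K\log K,\qquad\lambda\lesssim K^{3/4}\varphi(\lambda).
\end{equation}
Take a smooth $\chi\ge0$ supported in $\bbD$, equal to $1$ on $\bbD(z,K/2)$, with $|\Delta\chi|\lesssim K^{-2}$. Let $\bar v$ be the mean of $v$ over $\bbD$. The Poincar\'e inequality in $L^1$, Lemma \ref{frequency}(2) and \eqref{onD} give
\[
\begin{aligned}
\int_{\bbD(z,K/2)}\Delta u&\le\int(u-\bar v)\Delta\chi
\lesssim K^{-2}\int_{\bbD}\bigl(|v-\bar v|+|\log\ell|\bigr)\\
&\lesssim\frac{\log K}{K}\int_{\bbD}\lambda\ \lesssim\ \frac{\log K}{K^{1/4}}\int_{\bbD}\varphi(\lambda).
\end{aligned}
\]
On the other hand, integrating \eqref{mass} over $E'\cap\bbD(z,K/4)$ and using the Fubini theorem, we get
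\[
\eta\,|E'\cap\bbD(z,K/4)|\le\pi K_1^2\int_{\bbD(z,K/2)}\Delta u.
\]
By \eqref{weight}, $\rho\ge e^{-2}\rho(z)$ on $\bbD$. Applying \eqref{weight} at the other points of $E'$, we also get $\rho\le e^2\rho(z)$ on $E'\cap\bbD$. Therefore
\begin{equation}\label{local}
\int_{E'\cap\bbD(z,K/4)}\rho\lesssim\frac{K_1^2}{\eta}\,\frac{\log K}{K^{1/4}}\int_{\bbD(z,K)}\varphi(\lambda)\rho.
\end{equation}

Sum \eqref{local} over a maximal $(K/4)$-separated subset of $E'$. The discs of radius $K/4$ cover $E'$, and each point of $\bbC$ lies in at most $81$ of the discs of radius $K$. For sufficiently large $K$ we obtain $\int_{E'}\rho\le\frac\eps2\int\varphi(\lambda)\rho$. Together with \eqref{small} this proves \eqref{lineineq}.
\end{proof}

\section{The degree bound via integrability of negative powers}\label{groupsec}

Integrals over $G$ are taken with respect to the Haar measure. It is bi-invariant, and $\delta_t$ multiplies it by $t^{2Q}$ for $t>0$, where $Q=Q(\m)$. Let $\dist$ be the left-invariant Carnot--Carath\'eodory distance defined by the Hermitian norm on $\m_{-1}$ in which the $X_i$ are orthonormal. Let $\Omega$ be the unit ball centered at $o$, and put
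\[
\omega(x)=e^{-\dist(o,x)}.
\]
Functions of polynomial growth are integrable against $\omega$. The function $\log\omega$ is $1$-Lipschitz along each line $\zeta\mapsto x\exp(\zeta X_i)$.

\subsection{A criterion of integrability}
The constants in the proof of the next lemma depend on $G$. They do not enter its conclusion.

\begin{lem}\label{integr}
Let $H\not\equiv0$ be a tuple of homogeneous polynomials on $G$, and let $c>0$. For $0<\tau\le1$ let $\hat\rho_\tau$ be the probability density proportional to $(|H|^2+\tau^2)^{-c/2}\omega$. Assume that for each $i$
\begin{equation}\label{equi}
\lim_{\zeta\to0}\ \sup_\tau\int_G\bigl|\hat\rho_\tau(x\exp(\zeta X_i))-\hat\rho_\tau(x)\bigr|\,dx=0.
\end{equation}
Then $\int_\Omega|H|^{-c}<\infty$.
\end{lem}

\begin{proof}
For $t\ge1$ we have $|H(\delta_tx)|\ge|H(x)|$. So the integral of $(|H|^2+\tau^2)^{-c/2}$ over $\delta_t\Omega$ is at most $t^{2Q}$ times its integral over $\Omega$. Since $\sum_j j^{2Q}e^{-j}<\infty$, there is $\theta>0$ such that $\int_\Omega\hat\rho_\tau\ge3\theta$ for all $\tau$.

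By the Chow theorem and dilations, there is a word $(i_1,\dots,i_l)$ such that for every $\delta>0$ the products $\exp(\zeta_1X_{i_1})\cdots\exp(\zeta_lX_{i_l})$ with $|\zeta_j|<\delta$ cover a neighborhood of $o$. Hence \eqref{equi} provides a bounded neighborhood $U$ of $o$ such that right translation by any element of $U$ changes each $\hat\rho_\tau$ by at most $\theta$ in $L^1$. The average of these translates over $U$ is bounded by $1/|U|$. Thus
\[
\int_Z\hat\rho_\tau\le\theta+|Z|/|U|\qquad\text{for every measurable }Z\subset G.
\]
Choose $\gamma>0$ so small that $Z=\{x\in\Omega:|H(x)|<\gamma\}$ has measure at most $\theta|U|$. Then $\int_{\Omega\setminus Z}\hat\rho_\tau\ge\theta$, which implies
\[
\theta\int_G(|H|^2+\tau^2)^{-c/2}\omega\le\gamma^{-c}|\Omega|.
\]
It remains to let $\tau\to0$ and use monotone convergence.
\end{proof}

\subsection{Proof of Proposition \ref{analytic}}
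We may assume that $k>d$. Fix $0<\tau\le1$. For $0\le j\le d$ let $F_j$ be the tuple of all $X_wf_a$ with $|w|+d_a=j$, and append to $F_0$ one more component, the constant $\tau$. The total number $N$ of components depends only on $\cD$. Define $A_s$, $B$, $H_s$ on $G$ by \eqref{ABH}. Note that $|H_1|^2=|H|^2+\tau^2$, where
\[
H=(X_wf_a)_{|w|+d_a\le d}.
\]

The restrictions of the $F_j$ to any line $\zeta\mapsto x\exp(\zeta X_i)$ satisfy \eqref{chain}. Let $\lambda_i(x)$ be their frequency at $\zeta=0$. We call $x$ \emph{$(s,\eps)$-exponential along $X_i$} if $\zeta=0$ satisfies Definition \ref{expdef}. Put
\[
\Lambda=\max(1,\lambda_1,\dots,\lambda_r),\qquad\beta=2^{-d-2}e^{-4},\qquad\eps=\frac{\beta}{100\,r\,2^dL\sqrt N}.
\]
The inequality \eqref{diffineq} is used only in the following lemma.

\begin{lem}\label{noexp}
Let $s\ge2$ and $s/2<\Lambda(x)\le s$. Then for some $i$ we have $\beta s\le\lambda_i(x)\le s$ and $x$ is not $(s,\eps)$-exponential along $X_i$.
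\end{lem}

\begin{proof}
Assume the contrary. Multiplying all $F_j$ by a constant, we may suppose that $|H_s(x)|=1$. Since $s\ge\Lambda(x)$, we have $|B(x)|\le|A_s(x)|$, and so $|A_s(x)|\ge1/2$.

Choose $j$ with $\lambda_j(x)=\Lambda(x)>s/2$. By assumption $x$ is $(s,\eps)$-exponential along $X_j$. Using this, \eqref{freq} and \eqref{scal}, we get
\[
e^4|B(x)|+\eps\ge\max_{|\zeta|\le2/s}|B(x\exp(\zeta X_j))|>|A_{s/2}(x)|\ge2^{-d-1}.
\]
Hence $|B(x)|\ge\beta$. For $\sigma<\beta s$ we have $|A_\sigma(x)|\le\sigma/s<|B(x)|$. Therefore $\lambda_i(x)\ge\beta s$ for \emph{every} $i$. By assumption again, $x$ is $(s,\eps)$-exponential along every $X_i$, say with exponent $\xi_i$.

Let $y_{w,a}=s^{d-d_a-|w|}X_wf_a(x)$, and let $iw$ denote the word $w$ preceded by the letter $i$. The Cauchy inequality applied to Definition \ref{expdef} gives
\[
|y_{iw,a}-\xi_iy_{w,a}|\le\eps/2\qquad\text{for }|w|+d_a<d.
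\]
As $|\xi_i|\le2$, for $v=(i_1,\dots,i_l)$ with $l+d_b=d$ we obtain by induction
\[
|X_vf_b(x)-\xi_{i_1}\cdots\xi_{i_l}\,y_{\emptyset,b}|\le2^{d-1}\eps.
\]
The product $\xi_{i_1}\cdots\xi_{i_l}$ does not change when $v$ is rearranged. So all differences in \eqref{diffineq} have modulus at most $2^d\eps$ at $x$. Thus $|B(x)|\le2^dL\sqrt N\eps<\beta$, a contradiction.
\end{proof}

Take $K$ and $c_1$ from Proposition \ref{line}, and put
\[
c=\min\Bigl(c_1,\frac1{8d}\Bigr),\qquad\rho_s=|H_s|^{-c}\omega.
\]
The numbers $K$ and $c$ depend only on $\cD$.

\begin{lem}\label{moment}
We have $\int_G\Lambda\rho_1\le2K^{3/2}\int_G\rho_1$.
\end{lem}

\begin{proof}
The group $G$ is the semidirect product of $\exp(\bbC X_i)$ and a normal subgroup of complex codimension one. Accordingly, the Haar measure decomposes into area measures on the lines $x\exp(\bbC X_i)$. Apply Proposition \ref{line} on each of these lines, integrate over the lines, and sum over $i$. By Lemma \ref{noexp} we get
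\begin{equation}\label{dyadic}
\int_{\{s/2<\Lambda\le s\}}\rho_s\le r\eps\int_G\varphi(\Lambda/s)\rho_s,\qquad s\ge K.
\end{equation}

Put $\rho_*(x)=\rho_{\Lambda(x)}(x)$ and $t=\Lambda/s$. By \eqref{scal} and $cd\le1/8$, the ratio of $\rho_s$ and $\rho_*$, taken in either order, is at most $\max(t,1/t)^{1/8}$. In particular, $\rho_s\ge\rho_*/2$ on the left-hand side of \eqref{dyadic}, while everywhere
\[
s^{3/2}\varphi(t)\rho_s\le\Lambda^{3/2}\min(t,1/t)^{1/8}\rho_*.
\]
Multiply \eqref{dyadic} by $s^{3/2}$ and sum over $s=2K,4K,8K,\dots$. At each point the sum of the numbers $\min(t,1/t)^{1/8}$ is at most $2/(1-2^{-1/8})<25$. Since $r\eps\le1/100$, we arrive at
\begin{equation}\label{absorb}
\frac12\int_{\{\Lambda>K\}}\Lambda^{3/2}\rho_*\le\frac14\int_G\Lambda^{3/2}\rho_*.
\end{equation}

These integrals are finite. Indeed, $\rho_*\le\rho_1\le\tau^{-c}\omega$, and the inequality $|A_s|\ge s^d\tau$ shows that $\Lambda$ has polynomial growth. So \eqref{absorb} implies that the integral over $\{\Lambda>K\}$ does not exceed the integral over $\{\Lambda\le K\}$. Using $\rho_1\le\Lambda^{1/8}\rho_*$, we conclude that
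\[
\int_G\Lambda\rho_1\le\int_G\Lambda^{3/2}\rho_*\le2\int_{\{\Lambda\le K\}}\Lambda^{3/2}\rho_*\le2K^{3/2}\int_G\rho_1.\qedhere
\]
\end{proof}

We now verify \eqref{equi} for $\hat\rho_\tau=\rho_1/\int_G\rho_1$. Let $s\ge\Lambda(x)$, $|\zeta|\le1/s$ and $x'=x\exp(\zeta X_i)$. By Lemma \ref{frequency}(1) and \eqref{scal}, $|H_1(x')|\le6s^d|H_1(x)|$. The Schwarz lemma then gives
\[
|H_1(x')-H_1(x)|\le12s^{d+1}|\zeta|\,|H_1(x)|,
\]
and therefore $\hat\rho_\tau(x')\ge(1-13s^{d+1}|\zeta|)\hat\rho_\tau(x)$. By Lemma \ref{moment} the set $\{\Lambda>s\}$ has probability at most $2K^{3/2}/s$. For two probability densities, the $L^1$ distance is twice the integral of the positive part of their difference. Hence for $s\ge1$ and $|\zeta|\le1/s$ the integral in \eqref{equi} is at most
\[
26s^{d+1}|\zeta|+4K^{3/2}/s.
\]
This bound does not involve $\tau$. Letting first $\zeta\to0$ and then $s\to\infty$, we get \eqref{equi}.

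By Lemma \ref{integr}, $|H|^{-c}$ is integrable on $\Omega$. All components of $H$ are homogeneous of degree at least $k-d$. So for $0<t\le1$
\[
\int_{\delta_t\Omega}|H|^{-c}\ge t^{2Q-c(k-d)}\int_\Omega|H|^{-c}.
\]
The left-hand side tends to zero with $t$. Hence $c(k-d)<2Q$, and Proposition \ref{analytic} is proved. \qed

\section{End of the proofs of Theorems \ref{main} and \ref{geom}: from weighted to ordinary jets}\label{endsec}

A bound on the weighted degree alone is too weak to give an exponential bound on the dimension. The gain comes from applying it, with the same constant, to all truncations of $\m$.

\begin{proof}[Proof of Theorem \ref{modules}]
Let $\theta$ be a nonzero functional on $P_k$, extended by zero to the other weights. Put $f_a(x)=\theta(xp_a)$, where $x=\exp Y$ acts by the exponential series. Then $f_a$ is a homogeneous polynomial of degree $k-d_a$, and $X_wf_a(x)=\theta(xX_wp_a)$. The $f_a$ are not all zero, since the $p_a$ generate $P$. They satisfy \eqref{diffineq}, since $P$ is of type $\cD$. Proposition \ref{analytic} gives (1) with $C_0=d+2/c$.

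For (2) put $\m^{(j)}=\bigoplus_{i>j}\m_{-i}$ and $P^j=P/\m^{(j)}P$. Then $P^\mu=P$, and $P^0$ is spanned by the $p_a$. For $j\ge1$ the space $P^j$ is a module of type $\cD$ over $\m/\m^{(j)}$, so (1) applies to it.

We claim that $P^j$ is spanned by elements $u_j\cdots u_1p_a$, where $u_i$ is a product of $l_i$ elements of $\m_{-i}$ and
\begin{equation}\label{partial}
\sum_{i\le h}i\,l_i\le C_0\sum_{i\le h}i\dim\m_{-i}\qquad\text{for all }h\le j.
\end{equation}
Indeed, $\m_{-j}$ acts on $P^j$ by operators which raise the weight, and $P^j/\m_{-j}P^j=P^{j-1}$. By induction on the weight, $P^j$ is spanned by products of elements of $\m_{-j}$ applied to the elements already found for $P^{j-1}$. Those which violate \eqref{partial} for $h=j$ vanish by (1). This proves the claim by induction on $j$.

Now let $j=\mu$. Multiply \eqref{partial} by $\frac1h-\frac1{h+1}$ for $h<\mu$ and by $\frac1\mu$ for $h=\mu$, and add. The result is $\sum l_i\le C_0\dim\m$.
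\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cD$ from Lemma \ref{type} and $C_0$ from Theorem \ref{modules}. Both are locally uniform in $\fb$. Let $\pi\colon\m\to\fb$ be an extension, and identify $\m_{-1}$ with $\fb_{-1}$. Let $P\subset\cS(\m)$ be the submodule generated by $\pi^*\fb^*$. The map $\pi^*$ respects the relations \eqref{rel}, so $P$ is a quotient of $P(\fb)$. Hence $P$ is of type $\cD$ after the shift of weights in Lemma \ref{type}.

The submodule $P$ contains $\m_{-1}^*$. By \eqref{rel} the subspace $P+\m^*$ is stable under $\m_{-1}$, and so it is all of $\cS(\m)$. Thus Theorem \ref{modules} gives
\begin{equation}\label{Sbound}
\begin{gathered}
\cS(\m)_k=0\quad\text{for }k>C_0Q(\m),\\
\cS(\m)=\operatorname{span}\{Y_1\cdots Y_l\,\alpha:\ Y_i\in\m,\ \alpha\in\m^*,\ l\le C_0n\}.
\end{gathered}
\end{equation}
By \eqref{embed} we get $\nu(\m)\le C_0Q(\m)$. By the Poincar\'e--Birkhoff--Witt theorem,
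\begin{equation}\label{count}
\dim\g(\m)\le n\binom{n+\lfloor C_0n\rfloor}{n}\le\bigl(2e(C_0+1)\bigr)^n.
\end{equation}
So \eqref{mainineq} holds with $C=2e(C_0+1)$.
\end{proof}

The passage to arbitrary distributions uses two known facts.

\begin{lem}\label{curved}
Let $q$ be a regular point of $D$ whose symbol $\m$ is of finite type. Assume that no nonzero homogeneous polynomial symmetry on the group of $\m$ has zero $l$-jet at $o$. Then the germs of symmetries of $D$ at $q$ are determined by their $l$-jets.
\end{lem}

\begin{proof}
By the theorem on nilpotent approximation \cite{bel}, a neighborhood of $q$ can be identified with a neighborhood of $o$ in the real Lie group of $\m$ so that $D$ is spanned by fields which differ from the $X_i$ by terms of higher weighted order. If a symmetry of $D$ has a nonzero Taylor series at $q$, then the part of lowest weighted degree of this series is a homogeneous polynomial symmetry. In exponential coordinates it consists of some of the monomials of the series. So it has zero $l$-jet whenever the original symmetry does. By the assumption, a symmetry with zero $l$-jet must therefore have zero Taylor series.

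The symbols at points near $q$ are also of finite type, and in this situation a symmetry with zero Taylor series at a point vanishes near that point; see \cite[proof of Theorem 1]{krug}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Let $f$ be a polynomial symmetry with zero jet of order $\lfloor C_0n\rfloor$ at $o$. By \eqref{theta} and \eqref{Sbound} we have $\theta_f=0$, so $f=0$. Lemma \ref{curved} gives the statement on jets. The dimension of the space of these jets was estimated in \eqref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
The algebras $\fb$ in question are the quotients of the free nilpotent algebra of step $j$ on $n_1$ generators by graded ideals of prescribed codimension in each degree. These ideals form a closed, hence compact, subset of a product of Grassmannians. Near any one of them we can use a fixed graded complement, in which the structure constants of the quotient vary continuously. So finitely many of the neighborhoods in Theorem \ref{geom} cover all these algebras. The symbol of $D$ is an extension of one of the algebras, namely of its own truncation of depth $j$.
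\end{proof}

\begin{rem}
The same proof applies to prolongations with a prescribed part of degree zero. Let $\fb$ be any fundamental algebra. Let $\fa\subset\gl(\fb_{-1})$ be a subspace such that no rank one element of its complexification, extended by zero, is a derivation. Then \eqref{mainineq} holds for the prolongation $\g(\m,\g_0)$, with $C=C(\fb,\fa)$, whenever $\m$ is an extension of $\fb$ and $\g_0\subset\Der_0(\m)$ is a subalgebra with $\g_0|_{\m_{-1}}\subset\fa$.

To see this, add to \eqref{rel} the relations $\sum_iX_i\alpha_i=0$ for all $\alpha_1,\dots,\alpha_r\in\m_{-1}^*$ such that $\sum_i\alpha_i(AX_i)=0$ for every $A\in\fa$. The symmetries coming from $\g(\m,\g_0)$ satisfy them. In Lemma \ref{type} they force the map $X\mapsto\xi(X)y_{-1}$ to lie in $\fa$, and nothing else changes. This covers, for example, the symbols of CR and pseudo-product structures with a fixed nondegenerate Levi form.
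\end{rem}

\section{Explicit constants via superharmonic functions}

In the situation of Theorem \ref{explicit} the integrability follows from a pointwise inequality.

\begin{proof}[Proof of Theorem \ref{explicit}]
Take the basis $X_1,\dots,X_r$ orthonormal. Let $f\ne0$ be a homogeneous polynomial symmetry with $f(o)=0$, and put $F=f_{-2}$. We have $f_{-1}\not\equiv0$, since otherwise \eqref{symeq} would make the first nonzero component of $f$ constant. Also by \eqref{symeq}, $X_iF=(\ad f_{-1})X_i$. In particular, $F\not\equiv0$.

Put $S=|F|^2+\tau^2$. For a real function $w$ write $|\partial w|^2=\sum_i|X_iw|^2$, the $X_i$ being holomorphic vector fields. Since $X_iS=\langle X_iF,F\rangle$, the hypothesis gives
\[
\kappa\,|\partial S|^2\le\kappa\,\|\ad f_{-1}\|_{op}^2\,|F|^2\le S\sum_i|X_iF|^2.
\]
Let $0<c<\kappa-1$, $w=S^{-c}$ and $\gamma=(\kappa-1-c)/c$. Then
\[
\sum_i\bar X_iX_iw=-cS^{-c-1}\sum_i|X_iF|^2+c(c+1)S^{-c-2}|\partial S|^2\le-\gamma\,\frac{|\partial w|^2}{w}.
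\]
Multiply by $\omega$ and integrate by parts. This is legitimate because left-invariant fields are divergence free and the derivatives of $w$ have polynomial growth. As $|\partial\omega|\le\omega$ a.e., we get
\[
\gamma\int_G\frac{|\partial w|^2}{w}\,\omega\le\int_G|\partial w|\,\omega\le\Bigl(\int_G\frac{|\partial w|^2}{w}\,\omega\Bigr)^{1/2}\Bigl(\int_Gw\omega\Bigr)^{1/2}.
\]
Hence $\int_G|\partial(w\omega)|\le(1+1/\gamma)\int_Gw\omega$, uniformly in $\tau$. This implies \eqref{equi} for the density proportional to $w\omega$. By Lemma \ref{integr},
\[
\int_\Omega|F|^{-2c}<\infty\qquad\text{for all }0<c<\kappa-1.
\]

Scaling by $\delta_t$ shows that the weighted degree of $F$ is at most $Q/(\kappa-1)$. For a symmetry coming from $\g_j$, $j\ge0$, this degree is $j+2$. This proves that $\m$ is of finite type and gives the bound on $\nu(\m)$.

If $F$ vanishes at $o$ to ordinary order $l$, then $|F(x)|=O(|x|^l)$ on $G\cong\bbC^n$, and integrability requires $cl<n$. So $l\le n/(\kappa-1)$, and the jet of $f$ of order $\lfloor n/(\kappa-1)\rfloor$ is nonzero. It remains to apply Lemma \ref{curved}.
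\end{proof}

If $\m_{-2}=\Lambda^2\m_{-1}$ with the induced norm, then the only nonzero singular value of $\ad y\colon X\mapsto y\wedge X$ is $|y|$, with multiplicity $r-1$. This is the value $\kappa=r-1$ stated in the Introduction.

\end{document}
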